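\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\z}{\mathbf z}
\newcommand{\g}{\mathbf g}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{Well-posedness for the equations of\\ flux-limited radiation diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence, uniqueness and stability for the non-equilibrium flux-limited radiation diffusion system, gray or frequency dependent, in any space dimension. The opacities may depend on the temperature, may vanish, and need only be measurable in space. The data may be large and discontinuous, and the boundary may be reflecting or of Marshak type. The limiters of Levermore--Pomraning, Wilson and Larsen are covered. The proof uses a single entropy inequality, for the square root of the radiation energy, to obtain an estimate in the Hellinger distance which contains no derivative of the coefficients.
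\end{abstract}

\section{Introduction}

\subsection{Flux-limited radiation diffusion}

Flux-limited diffusion is a standard substitute for the radiative transfer equation in astrophysics and in high energy density physics (\cite{AW,LP,OAH,TS,GKSS}). Consider a medium at rest in $\Omega\subset\R^N$, in units in which the speed of light is $1$. The radiation energy $E_\nu$ at frequency $\nu\in I$ and the material temperature $T$ satisfy
\begin{align}
\partial_t E_\nu&=\dive(E_\nu\z_\nu)+\kappa_\nu(x,T)\big(B_\nu(T)-E_\nu\big),
\qquad \z_\nu=\g\Big(\frac{\nabla E_\nu}{\sigma_\nu(x,T)E_\nu}\Big),\label{rad}\\
\rho(x)\,\partial_t T&=\dive\big(k(x)\nabla\Theta(T)\big)+\int_I\kappa_\nu(x,T)\big(E_\nu-B_\nu(T)\big)\dd\mu(\nu).\label{mat}
\end{align}
Here $\sigma_\nu$ and $\kappa_\nu$ are the total and the absorption opacity, $B_\nu$ is the Planck function and $\rho$ is the heat capacity. Heat conduction may be present or absent. The measure $\mu$ has one atom in the gray model, finitely many in multigroup models, and is the Lebesgue measure if the whole spectrum is kept. On $\partial\Omega$, whose outer normal is $n$, one prescribes
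\begin{equation}\label{bc}
E_\nu\z_\nu\cdot n=\gamma(x)\,(E^b_\nu-E_\nu),\qquad k\nabla\Theta(T)\cdot n=0.
\end{equation}
The value $\gamma=0$ describes a reflecting wall, and $\gamma=1/2$ gives Marshak's condition.

The vector field $\g(p)=g(|p|)\,p/|p|$ is determined by the \emph{flux limiter} $g(R)/R$, whose purpose is to keep the flux below the energy density. Throughout the paper we assume that
\begin{equation}\label{lim}
\begin{gathered}
g:[0,\infty)\to[0,1]\ \text{ is Lipschitz and nondecreasing},\qquad g(0)=0,\quad g(+\infty)=1,\\
\Lambda:=\esssup_{R>0}R^2g'(R)<+\infty .
\end{gathered}
\end{equation}
This holds for the limiter of Levermore and Pomraning (\cite{LP}, in the form used in \cite{TS}) and for those of Larsen (see \cite{OAH}), which are given respectively by
$$
g(R)=\coth R-\frac1R\qquad\text{and}\qquad g(R)=\frac{R}{(3^\ell+R^\ell)^{1/\ell}},\quad 1\le\ell\le\infty .
$$
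The choice $\ell=1$ is Wilson's limiter. For $\ell=2$, $\kappa=0$ and constant $\sigma$, \eqref{rad} is the relativistic heat equation of \cite{Ro,Br}.

Two media will serve as examples. The first is the gray \emph{two-temperature model},
\begin{equation}\label{ex1}
B=T^4,\qquad \sigma=\kappa=Z(x)^3\,T^{-3},\qquad \Theta=T^{7/2},
\end{equation}
with a piecewise constant atomic number $Z$. It is a common benchmark for numerical methods (\cite{MKR,YHQ}). The second is a plasma with \emph{free--free absorption} and a bounded scattering coefficient $\sigma_s\ge0$, in which $I=(0,\infty)$, $a\ge 0$ is bounded, and
\begin{equation}\label{ex2}
B_\nu=\frac{\nu^3}{e^{\nu/T}-1},\qquad \kappa_\nu=a(x)\,\frac{1-e^{-\nu/T}}{\nu^3\,T^{1/2}},\qquad \sigma_\nu=\kappa_\nu+\sigma_s(x).
\end{equation}

Since the flux saturates, \eqref{rad} does not smooth like a parabolic equation. Solutions of equations of this kind may carry moving jumps, and an entropy condition is needed to select them (\cite{BDP}). For a \emph{single} equation whose flux depends only on the unknown and on its gradient, Andreu, Caselles and Maz\'on built a theory of entropy solutions in \cite{ACM1,ACM2}. It was later extended to transparent media, to other boundary conditions, to reaction terms and to wide classes of limiters (\cite{ACMM1,ACMM2,Ca,ACM3,Cal}); see \cite{survey} for a survey. In this theory uniqueness is proved in $L^1$, by doubling the variables in an infinite family of entropy inequalities.

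That method does not extend in any evident way to \eqref{rad}--\eqref{mat}. The opacity sits inside the saturating nonlinearity and jumps across material interfaces. Moreover it depends on the second unknown, so that the usual $L^1$ estimate for two solutions involves the gradient of the difference of their temperatures. When $k=0$, \eqref{mat} gives no control on this gradient. Results on coupled problems are available for the transfer equation itself (\cite{Me,BGPS,GHM}) and for radial classical solutions of a flux-limited chemotaxis system (\cite{BW}). We know of no existence or uniqueness theorem for \eqref{rad}--\eqref{mat} with general data, even for \eqref{ex1} in one space dimension.

\subsection{Existence and uniqueness: the main result}

We work under the following hypotheses on the medium.

\begin{assumption}\label{A}
$\Omega$ is a bounded Lipschitz domain and $(I,\mu)$ is a $\sigma$-finite measure space. All coefficients are nonnegative and jointly measurable. Moreover:

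\smallskip\noindent
$(i)$ (\emph{matter and boundary}) $\rho$ and $1/\rho$ are bounded; either $k\equiv0$, or $k$ and $1/k$ are bounded; $\Theta\in C^1((0,\infty))$ and $\Theta'>0$; $0\le\gamma\le1$.

\smallskip\noindent
$(ii)$ (\emph{radiation}) $B_\nu$ is nondecreasing. For all $0<T_*<T^*$ there is a measurable function $L:I\to[1,\infty)$ with $\int_I L_\nu B_\nu(T^*)\dd\mu<\infty$ such that, for all $\nu$ and $x$, on the interval $[T_*,T^*]$
\begin{itemize}
\item $\sigma_\nu(x,\cdot)$ and $\kappa_\nu(x,\cdot)$ are bounded by $L_\nu$;
\item $\sqrt{\sigma_\nu(x,\cdot)}$ and $\sqrt{\kappa_\nu(x,\cdot)}$ are Lipschitz with constant $\sqrt{L_\nu}$;
\item $\sqrt{\kappa_\nu(x,\cdot)B_\nu(\cdot)}$ is Lipschitz with constant $\sqrt{L_\nu B_\nu(T^*)}$.
\end{itemize}
\end{assumption}

Part $(ii)$ holds for \eqref{ex1} with a constant $L$, and for \eqref{ex2} with $L_\nu=C(1+\nu^{-2})$. The opacities need not be monotone in $T$, continuous in $x$, or bounded away from zero.

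Given $\tau>0$, let $Q=(0,\tau)\times\Omega$ and $\Sigma=(0,\tau)\times\partial\Omega$. Our main result is the following.

\begin{theorem}\label{main}
Let $N\ge1$, and let \eqref{lim} and Assumption \ref{A} hold. Let $\tau>0$ and $0<T_-<T_+$, and let the initial data $T^0,E^0_\nu$ and the boundary data $E^b_\nu$ be measurable, with
\begin{equation}\label{data}
T_-\le T^0\le T_+,\qquad 0\le E^0_\nu\le B_\nu(T_+),\qquad 0\le E^b_\nu\le B_\nu(T_+).
\end{equation}
Suppose that one of the following conditions holds:
\begin{itemize}
\item[$(a)$] there is $K\ge0$ such that $\int_I\kappa_\nu(x,T)B_\nu(T)\dd\mu\le K\rho(x)T$ for $x\in\Omega$ and $0<T\le T_+$;
\item[$(b)$] $E^0_\nu\ge B_\nu(T_-)$ and $E^b_\nu\ge B_\nu(T_-)$; in this case we set $K=0$.
\end{itemize}
Then \eqref{rad}--\eqref{bc} has exactly one entropy solution in $Q$, in the sense of Definition \ref{def-sys}. It satisfies
\begin{equation}\label{bounds}
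T_-e^{-Kt}\le T\le T_+,\qquad 0\le E_\nu\le B_\nu(T_+).
\end{equation}
If $(\tilde E_\nu,\tilde T)$ is the solution corresponding to a second set of such data, then
\begin{equation}\label{stab-sys}
\|T-\tilde T\|^2_{L^2(Q)}+\int_I\sup_{0\le t<\tau}\big\|E_\nu^{1/2}(t)-\tilde E_\nu^{1/2}(t)\big\|^2_{L^2(\Omega)}\dd\mu\le C d^2,
\end{equation}
where $C$ depends only on the medium and on $\Lambda,\tau,T_\pm,K$, and
\begin{equation}\label{def-d}
d^2=\|T^0-\tilde T^0\|^2_{L^2(\Omega)}+\int_I\Big(\big\|\sqrt{E^0_\nu}-\sqrt{\smash[b]{\tilde E^0_\nu}}\big\|^2_{L^2(\Omega)}+\big\|\sqrt{E^b_\nu}-\sqrt{\smash[b]{\tilde E^b_\nu}}\big\|^2_{L^2(\Sigma)}\Big)\dd\mu .
\end{equation}
\end{theorem}

Conditions $(a)$ and $(b)$ serve only to keep the temperature away from $0$, where the opacities are singular. The medium \eqref{ex1} satisfies $(a)$, so that its radiation data may vanish. For \eqref{ex2} one uses $(b)$.

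Two cases of physical interest are not covered. One is Minerbo's limiter (\cite{Mi}), for which $1-g(R)$ decays like $R^{-1/2}$ and $\Lambda=+\infty$; see Remark \ref{sharp}. The other is matter at zero temperature with a singular opacity, as in the self-similar Marshak waves of \cite{KM}.

The proof has three parts. In Section \ref{S2} we regard the coefficients of \eqref{rad} as given functions, define entropy solutions by one inequality, and estimate their dependence on the coefficients (Theorem \ref{stab}). In Section \ref{S3} we construct these solutions by vanishing viscosity. The points which need care there are the absence of boundary layers and the identification of the flux. In Section \ref{S4} we couple the two equations by a contraction argument.

\subsection{The square root of the energy}

Let us describe the main estimate formally, taking $\kappa=0$. The function $w=\sqrt E$ solves
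\begin{equation}\label{formal1}
2\,\partial_tw=\dive(w\z)+\z\cdot\nabla w .
\end{equation}
If $E_1$ and $E_2$ are solutions with opacities $\sigma_1$ and $\sigma_2$, it follows that
\begin{equation}\label{formal2}
2\,\partial_t(w_1w_2)=\dive\big(w_1w_2(\z_1+\z_2)\big)+(\z_1-\z_2)\cdot(w_2\nabla w_1-w_1\nabla w_2).
\end{equation}
By \eqref{lim}, the last term is at least $-\frac\Lambda2w_1w_2(\sqrt{\sigma_1}-\sqrt{\sigma_2})^2$, however large the gradients are. With reflecting walls $\int w_i^2$ is conserved, and therefore
$$
\frac{\mathrm d}{\mathrm dt}\int_\Omega(w_1-w_2)^2\le\frac\Lambda2\int_\Omega w_1w_2\big(\sqrt{\sigma_1}-\sqrt{\sigma_2}\big)^2 .
$$
Across jumps, \eqref{formal1} turns into an inequality. As $w_1w_2$ is bilinear and its factors are nonnegative, we can mollify the two inequalities and multiply them. This replaces the doubling of variables.

For equations without saturation, monotonicity in terms of the square root is a classical device. It goes back at least to Brezis and Oswald \cite{BO} and to D\'\i az and Sa\'a \cite{DS}; see \cite{LS} for the Hellinger contraction of heat flows and \cite{Fi} for a uniqueness proof of this type for a fourth order equation. That one entropy may suffice for uniqueness is known for convex scalar conservation laws, by different arguments (\cite{Pa,DOW}).

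\subsection{Notation}

We write $Q_t=(0,t)\times\Omega$ and $\Sigma_t=(0,t)\times\partial\Omega$, and we omit the Lebesgue and surface measures in integrals. For $u\in BV(\Omega)$, $\nabla u$ is the density of the absolutely continuous part of $Du$, and $D^su$ is its singular part (\cite{AFP}). We set
$$
\mathcal B=\Big\{u\in L^\infty(Q):\ \int_0^\tau|Du(t)|(\Omega)\dd t<\infty\Big\}.
$$
For $u\in\mathcal B$, we also regard $Du$ and $D^su$ as measures on $Q$, and we denote the trace of $u$ on $\Sigma$ by $u$ again. A locally Lipschitz function of finitely many elements of $\mathcal B$ belongs to $\mathcal B$, and its trace is the same function of the traces. We agree that $0/0=0$ and that $a/0=+\infty$ for $a>0$.

\section{Entropy solutions}\label{S2}

In this section and in the next one we study the problem
\begin{equation}\label{P}
\begin{cases}
\partial_tE=\dive(E\z)+S-\kappa E,\quad \z=\g\big(\nabla E/(\sigma E)\big)&\text{in }Q,\\
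E\z\cdot n=b-\gamma E&\text{on }\Sigma,\\
E(0)=E^0&\text{in }\Omega .
\end{cases}
\end{equation}
The function $\gamma:\partial\Omega\to[0,1]$ is fixed. The \emph{data} are bounded, measurable, nonnegative functions: $\sigma,\kappa,S$ on $Q$, $b$ on $\Sigma$, and $E^0$ on $\Omega$.

To give a meaning to the flux where $\sigma E=0$, we define the sets
$$
G_s(p)=\{\g(p/s)\}\ \text{ if } s>0,\qquad G_0(p)=\{\z:\ |\z|\le1,\ \z\cdot p=|p|\}.
$$
In terms of $w=\sqrt E$, the relation between $\z$ and $E$ then reads $\z\in G_{\sigma w/2}(\nabla w)$.

\begin{lemma}\label{alg}
If $\z\in G_s(p)$, then $\z\in G_{rs}(rp)$ for all $r\ge0$, and
\begin{equation}\label{coer}
\z\cdot p=|\z||p|\ge|p|-\Lambda s .
\end{equation}
If $\z_i\in G_{s_i}(p_i)$ for $i=1,2$, then
\begin{equation}\label{mono}
(\z_1-\z_2)\cdot(p_1-p_2)\ge-\Lambda\big(\sqrt{s_1}-\sqrt{s_2}\big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
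The first claim is clear. By \eqref{lim},
\begin{equation}\label{gg}
0\le g(R_2)-g(R_1)\le\Lambda\Big(\frac1{R_1}-\frac1{R_2}\Big)\qquad\text{for }0<R_1<R_2\le+\infty,
\end{equation}
and the case $R_2=+\infty$ gives \eqref{coer}. The left-hand side of \eqref{mono} is at least $-\Delta$, where $\Delta=(|\z_2|-|\z_1|)(|p_1|-|p_2|)$. We may suppose that $\Delta>0$ and, by symmetry, that $|\z_1|<|\z_2|$ and $|p_1|>|p_2|$. Then $p_1\ne0$ and $|\z_1|<1$, so that $s_1>0$. If $s_2=0$, we have $\Delta\le(1-|\z_1|)|p_1|\le\Lambda s_1$. If $s_2>0$, the numbers $R_i=|p_i|/s_i$ satisfy $0<R_1<R_2$, and \eqref{gg} gives
$$
\Delta\le\Lambda\Big(\frac1{R_1}-\frac1{R_2}\Big)(s_1R_1-s_2R_2)
=\Lambda\Big(s_1+s_2-s_1\frac{R_1}{R_2}-s_2\frac{R_2}{R_1}\Big)\le\Lambda\big(\sqrt{s_1}-\sqrt{s_2}\big)^2 .\qedhere
$$
\end{proof}

\begin{remark}\label{sharp}
Conversely, \eqref{mono} with $s_i=R_i^{-2}$ and $p_i=R_i^{-1}e_1$ gives back \eqref{gg}. Hence $\Lambda<+\infty$ is exactly the condition under which an inequality of the form \eqref{mono} holds.
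\end{remark}

\begin{definition}\label{def-sol}
Let $E\ge0$ be such that $w:=\sqrt E\in\mathcal B$ and $f:=S/w-\kappa w\in L^1(Q)$. We call $E$ an \emph{entropy solution} of \eqref{P} if there are a measurable field $\z$ with $|\z|\le1$ and a function $h\in L^1(Q)$ such that:
\begin{itemize}
\item[$(i)$] with $q=b-\gamma E$ on $\Sigma$, for every Lipschitz function $\varphi$ on $\overline Q$ with $\varphi(\tau)=0$,
\begin{equation}\label{weak}
\int_Q\big(E\,\partial_t\varphi-E\z\cdot\nabla\varphi+(S-\kappa E)\varphi\big)+\int_\Sigma q\varphi+\int_\Omega E^0\varphi(0)=0;
\end{equation}
\item[$(ii)$] for every nonnegative $\varphi\in C^1_c([0,\tau)\times\Omega)$,
\begin{equation}\label{ent}
\int_Q(h+f)\varphi+\int_Q\varphi\dd|D^sw|\le\int_Q\big(w\z\cdot\nabla\varphi-2w\,\partial_t\varphi\big)-2\int_\Omega\sqrt{E^0}\,\varphi(0);
\end{equation}
\item[$(iii)$] $\z\in G_{\sigma w/2}(\nabla w)$ and $h=\z\cdot\nabla w$ a.e.\ in $Q$.
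\end{itemize}
If only $(i)$ and $(ii)$ are required, we call $(E,\z,h)$ a \emph{relaxed solution}.
\end{definition}

\begin{remark}
Inequality \eqref{ent} is of the type introduced in \cite{ACM1,ACM2}, written for the one entropy $-\sqrt E$. It cannot be dropped. Indeed, let $\sigma=1$ and $\kappa=S=\gamma=b=0$. A positive, nonconstant step function which does not depend on time then satisfies $(i)$ and $(iii)$ with $\z=0$, but not $(ii)$.
\end{remark}

The main result of this section is the following estimate.

\begin{theorem}\label{stab}
For $i=1,2$, let $E_i=w_i^2$ be an entropy solution of \eqref{P} with data $\sigma_i,\kappa_i,S_i,b_i,E_i^0$. Then, for a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{stab-est}
\int_\Omega(w_1-w_2)^2(t)+\int_{Q_t}\big(\sqrt{\kappa_1E_1}-\sqrt{\kappa_2E_2}\big)^2\le\mathcal E(t)+\frac\Lambda2\int_{Q_t}w_1w_2\big(\sqrt{\sigma_1}-\sqrt{\sigma_2}\big)^2,
\end{equation}
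where
\begin{align*}
\mathcal E(t)={}&\int_\Omega\Big(\sqrt{E^0_1}-\sqrt{E^0_2}\Big)^2+\int_{\Sigma_t}\big(\sqrt{b_1}-\sqrt{b_2}\big)^2\\
&+\int_{Q_t}\Big(\big(\sqrt{S_1}-\sqrt{S_2}\big)^2+w_1w_2\big(\sqrt{\kappa_1}-\sqrt{\kappa_2}\big)^2\Big).
\end{align*}
In particular, \eqref{P} has at most one entropy solution.
\end{theorem}

We shall reach the boundary through the following cut-off functions. Take a smooth partition of unity $\chi_0,\dots,\chi_J$ on $\overline\Omega$ such that $\chi_0\in C_c^\infty(\Omega)$ and, for $j\ge1$, $\Omega$ coincides near the support of $\chi_j$ with a Lipschitz epigraph $\{y_N>a_j(y')\}$ in rotated coordinates. For small $r>0$ let
$$
\zeta_r=\chi_0+\sum_{j\ge1}\chi_j\zeta_{j,r},\qquad\zeta_{j,r}=\min\Big\{1,\Big(\frac{y_N-a_j(y')}r-1\Big)_+\Big\}.
$$
Then $\zeta_r$ is Lipschitz with compact support in $\Omega$, $0\le\zeta_r\le1$, and $\zeta_r\to1$ in $\Omega$. We have
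$$
\nabla\zeta_r=\sum_{j\ge1}\chi_j\nabla\zeta_{j,r}+\sum_{j\ge1}(\zeta_{j,r}-1)\nabla\chi_j .
$$
The second sum tends boundedly to $0$. In the first one, $|\nabla\zeta_{j,r}|$ equals $r^{-1}\sqrt{1+|\nabla a_j|^2}$ on $\{r<y_N-a_j<2r\}$ and vanishes elsewhere. Now the restrictions of a $BV$ function to the graphs of $a_j+s$ are bounded in $L^1$ by its $BV$ norm, and converge in $L^1$ to its trace as $s\to0$ (\cite[\S5.3]{EG}). By dominated convergence in time, it follows that
\begin{equation}\label{cut}
\limsup_{r\to0}\int_Q|u|\,|\nabla\zeta_r|\le\int_\Sigma|u|\qquad\text{for all }u\in\mathcal B .
\end{equation}

\begin{lemma}\label{trace}
Let $E=w^2$ with $0\le w\in\mathcal B$, let $|\z|\le1$, and suppose that \eqref{weak} holds for some $q\in L^\infty(\Sigma)$. Then $|q|\le E$ a.e.\ on $\Sigma$, and for all $\psi\in\mathcal B$
\begin{equation}\label{flux}
\lim_{r\to0}\int_Q\psi E\z\cdot\nabla\zeta_r=-\int_\Sigma\psi q,\qquad
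\lim_{r\to0}\int_Q\psi w\z\cdot\nabla\zeta_r=-\int_\Sigma\psi\frac qw .
\end{equation}
\end{lemma}

\begin{proof}
If $\psi$ is Lipschitz and $\psi(\tau)=0$, the first limit follows from \eqref{weak} with $\varphi=(1-\zeta_r)\psi$. The traces of such functions are dense in $L^1(\Sigma)$, so \eqref{cut} extends the limit to all $\psi\in\mathcal B$. By \eqref{cut} again, $|\int_\Sigma\psi q|\le\int_\Sigma|\psi|E$, whence $|q|\le E$. To obtain the second limit, apply the first one to $\psi/(w+\eta)$ and let $\eta\to0^+$. This is allowed by \eqref{cut}, because $|w-\frac E{w+\eta}|\le\eta$ in $Q$ and $|\frac qw-\frac q{w+\eta}|\le\eta$ on $\Sigma$.
\end{proof}

We now make \eqref{formal2} rigorous. We do so for relaxed solutions, since this will be needed in the existence proof as well.

\begin{proposition}\label{prod}
For $i=1,2$, let $(E_i,\z_i,h_i)$ be a relaxed solution with data $\sigma_i,\kappa_i,S_i,b_i,E_i^0$, and let
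$$
\mathcal D=w_2\,(h_1-\z_2\cdot\nabla w_1)+w_1\,(h_2-\z_1\cdot\nabla w_2).
$$
Then, for a.e.\ $t\in(0,\tau)$,
\begin{equation}\label{prod-est}
\int_\Omega(w_1-w_2)^2(t)+\int_{Q_t}\big(\sqrt{\kappa_1E_1}-\sqrt{\kappa_2E_2}\big)^2+\int_{Q_t}\mathcal D\le\mathcal E(t).
\end{equation}
\end{proposition}

\begin{proof}
\emph{(1) Multiplying the entropy inequalities.} Let $\omega_\delta$ be a standard mollifier in $\R^N$. Convolving in space only, we set
$$
W_i=w_i*\omega_\delta,\qquad Z_i=(w_i\z_i)*\omega_\delta,\qquad\ell_i=\dive Z_i+\big(h_i+f_i+|D^sw_i|\big)*\omega_\delta .
$$
For $t<0$ we let $W_i=\sqrt{E_i^0}*\omega_\delta$ and $\ell_i=0$. Fix $x\in\Omega$ at distance larger than $\delta$ from $\partial\Omega$. Choosing $\varphi(t,y)=\phi(t)\omega_\delta(x-y)$ in \eqref{ent}, we find that $2\,\partial_tW_i(\cdot,x)\ge\ell_i(\cdot,x)$ in the sense of distributions on $(-\infty,\tau)$. Since $\ell_i(\cdot,x)$ is integrable, $W_i(\cdot,x)$ has locally bounded variation. The Leibniz rule for such functions reads $\partial_t(W_1W_2)=W_2^*\partial_tW_1+W_1^*\partial_tW_2$, where $W_i^*\ge0$ is the mean of the one-sided limits. Hence
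\begin{equation}\label{leib}
2\,\partial_t(W_1W_2)\ge W_2\ell_1+W_1\ell_2\qquad\text{on }(-\infty,\tau).
\end{equation}
For $t>0$ we write
$$
W_2\dive Z_1+W_1\dive Z_2=\dive(W_2Z_1+W_1Z_2)-Z_2\cdot\nabla W_1-Z_1\cdot\nabla W_2 .
$$
Because $|Z_2|\le W_2$, the singular part of $Dw_1$ can be discarded:
$$
W_2\,\big(|D^sw_1|*\omega_\delta\big)-Z_2\cdot\nabla W_1\ge-Z_2\cdot(\nabla w_1*\omega_\delta).
$$
The same holds with the indices exchanged.

Let $0\le\phi\in C^1_c([0,\tau))$. We test \eqref{leib} with $\phi(t)\zeta_r(x)$, integrate in $x$, and move the divergence onto $\zeta_r$. Each remaining term is the product of a bounded factor which converges a.e.\ as $\delta\to0$ and of a factor which converges in $L^1$. In the limit we obtain
\begin{multline}\label{local}
\int_Q\phi\zeta_r\big(\mathcal D+w_2f_1+w_1f_2\big)\\
\le\int_Qw_1w_2\big(\phi\,(\z_1+\z_2)\cdot\nabla\zeta_r-2\phi'\zeta_r\big)-2\phi(0)\int_\Omega\zeta_r\sqrt{E^0_1E^0_2}.
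\end{multline}

\emph{(2) The limit $r\to0$.} Let $q_i=b_i-\gamma E_i$ and $\beta_i=q_i/w_i$. By Lemma \ref{trace}, $q_i$ and hence $b_i$ vanish where the trace of $w_i$ does. Thus $q_i=w_i\beta_i$ and $\beta_i=b_i/w_i-\gamma w_i$. Using the second limit in \eqref{flux}, we deduce from \eqref{local} that
$$
\int_Q\phi\big(\mathcal D+w_2f_1+w_1f_2\big)+\int_\Sigma\phi\,(w_2\beta_1+w_1\beta_2)\le-2\int_Q\phi'w_1w_2-2\phi(0)\int_\Omega\sqrt{E^0_1E^0_2}.
$$
Since $f_i\in L^1(Q)$, $S_i$ vanishes a.e.\ where $w_i$ does, and so $S_i-\kappa_iE_i=w_if_i$. Therefore \eqref{weak} with $\varphi=\phi$ reads
$$
\int_Q\phi\,w_if_i+\int_\Sigma\phi\,w_i\beta_i=-\int_Q\phi'E_i-\phi(0)\int_\Omega E_i^0 .
$$
We combine these three relations and let $\phi$ tend to the characteristic function of $[0,t]$. For a.e.\ $t$ this gives
\begin{multline*}
\int_\Omega(w_1-w_2)^2(t)+\int_{Q_t}\mathcal D\le\int_\Omega\Big(\sqrt{E^0_1}-\sqrt{E^0_2}\Big)^2\\
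+\int_{Q_t}(w_1-w_2)(f_1-f_2)+\int_{\Sigma_t}(w_1-w_2)(\beta_1-\beta_2).
\end{multline*}

\emph{(3) The source terms.} By the inequality between the arithmetic and the geometric mean,
$$
(w_1-w_2)\Big(\frac{S_1}{w_1}-\frac{S_2}{w_2}\Big)=S_1+S_2-w_2\frac{S_1}{w_1}-w_1\frac{S_2}{w_2}\le\big(\sqrt{S_1}-\sqrt{S_2}\big)^2 .
$$
In the same way, since $\gamma\ge0$, $(w_1-w_2)(\beta_1-\beta_2)\le(\sqrt{b_1}-\sqrt{b_2})^2$. Finally,
$$
(w_1-w_2)(\kappa_1w_1-\kappa_2w_2)=\big(\sqrt{\kappa_1E_1}-\sqrt{\kappa_2E_2}\big)^2-w_1w_2\big(\sqrt{\kappa_1}-\sqrt{\kappa_2}\big)^2,
$$
and \eqref{prod-est} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
For entropy solutions, $\mathcal D=(\z_1-\z_2)\cdot(w_2\nabla w_1-w_1\nabla w_2)$. Let $s_i=\sigma_iw_1w_2/2$. By Lemma \ref{alg}, $\z_1\in G_{s_1}(w_2\nabla w_1)$ and $\z_2\in G_{s_2}(w_1\nabla w_2)$. Hence \eqref{mono} gives $\mathcal D\ge-\frac\Lambda2w_1w_2(\sqrt{\sigma_1}-\sqrt{\sigma_2})^2$, and \eqref{prod-est} implies \eqref{stab-est}.
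\end{proof}

\begin{corollary}\label{cont}
If $E$ is an entropy solution, then $w\in C([0,\tau);L^2(\Omega))$ and $w(0)=\sqrt{E^0}$. In particular, \eqref{stab-est} holds for all $t<\tau$.
\end{corollary}

\begin{proof}
Let $s\to0$ through Lebesgue points of $w:(0,\tau)\to L^2(\Omega)$. By \eqref{weak}, $\int_\Omega E(s)\to\int_\Omega E^0$. By \eqref{ent} and density, $\liminf\int_\Omega w(s)\sqrt{E^0}\ge\int_\Omega E^0$. Thus $w(s)\to\sqrt{E^0}$ in $L^2(\Omega)$. Now $E(s+\cdot)$ is an entropy solution with initial datum $E(s)$ and translated data. Since translations are continuous in $L^2$, \eqref{stab-est} shows that $\esssup_{t<\tau-s}\|w(t+s)-w(t)\|_{L^2(\Omega)}\to0$. Hence the time averages of $w$ converge to $w$ locally uniformly in $[0,\tau)$.
\end{proof}

\section{The radiation equation with given coefficients}\label{S3}

We turn to the existence of entropy solutions.

\begin{theorem}\label{exist}
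Suppose that, for some constants $0\le m\le M$, the data satisfy
$$
m\le E^0\le M,\qquad\kappa m\le S\le\kappa M,\qquad\gamma m\le b\le\gamma M .
$$
Then \eqref{P} has an entropy solution, and $m\le E\le M$.
\end{theorem}

\begin{proof}
\emph{(1) Viscous approximation.} For $0<\eps<1$ let $\sigma_\eps=\sigma+\eps$, $S_\eps=S+\eps\kappa$, $b_\eps=b+\eps\gamma$, and
$$
\mathbf a_\eps(t,x,u,p)=\hat u\,\g\Big(\frac p{\sigma_\eps\hat u}\Big)+\eps p,\qquad\hat u=\max\{u,\eps\}.
$$
We look for $E_\eps\in L^2(0,\tau;H^1(\Omega))$ with $\partial_tE_\eps\in L^2(0,\tau;H^1(\Omega)^*)$ and $E_\eps(0)=E^0+\eps$, such that for a.e.\ $t$ and all $v\in H^1(\Omega)$
\begin{equation}\label{visc}
\langle\partial_tE_\eps,v\rangle+\int_\Omega\mathbf a_\eps(\cdot,E_\eps,\nabla E_\eps)\cdot\nabla v=\int_\Omega(S_\eps-\kappa E_\eps)v+\int_{\partial\Omega}(b_\eps-\gamma E_\eps)v .
\end{equation}
Since $g'$ and $Rg'$ are bounded, $\mathbf a_\eps$ is Lipschitz in $(u,p)$, uniformly in $(t,x)$. It is also strongly monotone in $p$. After the substitution $E_\eps=e^{\lambda t}U$ with $\lambda$ large, \eqref{visc} is therefore governed by a measurable family of Lipschitz, strongly monotone operators from $H^1(\Omega)$ to its dual. The Cauchy problem for such a family is uniquely solvable in the above class (\cite[Proposition III.4.1]{Sh}). Testing with $(E_\eps-M-\eps)_+$ and $(m+\eps-E_\eps)_+$, and using $\mathbf a_\eps\cdot p\ge0$, we find $m+\eps\le E_\eps\le M+\eps$.

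\smallskip
\emph{(2) Compactness.} Let $w_\eps=\sqrt{E_\eps}$, $s_\eps=\sigma_\eps w_\eps/2$ and $\z_\eps=\g(\nabla w_\eps/s_\eps)$, so that the flux in \eqref{visc} is $E_\eps\z_\eps+\eps\nabla E_\eps$. For Lipschitz $\varphi$, the choice $v=\varphi/w_\eps$ gives
\begin{multline}\label{ent-eps}
\int_Q\varphi\Big(\z_\eps\cdot\nabla w_\eps+2\eps\frac{|\nabla w_\eps|^2}{w_\eps}+\frac{S_\eps}{w_\eps}-\kappa w_\eps\Big)+\int_\Sigma\varphi\Big(\frac{b_\eps}{w_\eps}-\gamma w_\eps\Big)\\
=\int_Q\big((w_\eps\z_\eps+2\eps\nabla w_\eps)\cdot\nabla\varphi-2w_\eps\partial_t\varphi\big)+2\Big[\int_\Omega w_\eps\varphi\Big]_{t=0}^{t=\tau}.
\end{multline}
Taking $\varphi=1$ and using \eqref{coer}, we obtain
\begin{equation}\label{bv}
\int_Q\Big(|\nabla w_\eps|+\frac{S_\eps}{w_\eps}\Big)\le C,
\end{equation}
with $C$ independent of $\eps$. In particular, $\eps\nabla w_\eps$ and $\eps\nabla E_\eps$ tend to $0$ in $L^1(Q)$. Moreover, $E_\eps$ is bounded in $L^1(0,\tau;W^{1,1}(\Omega))$ and $\partial_tE_\eps$ is bounded in $L^1(0,\tau;H^{-l}(\Omega))$ for large $l$. These two bounds imply relative compactness in $L^1(Q)$ (\cite[Corollary 4]{Si}). Along a sequence $\eps\to0$, we thus have
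\begin{gather*}
w_\eps\to w\ \text{ a.e.\ in }Q,\qquad\z_\eps\overset*\rightharpoonup\z\ \text{ in }L^\infty(Q),\qquad E_\eps\overset*\rightharpoonup\bar E\ \text{ in }L^\infty(\Sigma),\\
\z_\eps\cdot\nabla w_\eps\overset*\rightharpoonup\xi\ge0\quad\text{as Radon measures on }[0,\tau)\times\Omega .
\end{gather*}
Let $E=w^2$. Then $m\le E\le M$ and $|\z|\le1$. By \eqref{bv} and Fatou's lemma, $w\in\mathcal B$ and $S/w\in L^1(Q)$. Passing to the limit in \eqref{visc}, we get \eqref{weak} with $q=b-\gamma\bar E$. By Lemma \ref{trace},
\begin{equation}\label{qE}
q\le E\quad\text{a.e.\ on }\Sigma .
\end{equation}

\smallskip
\emph{(3) There is no boundary layer.} We claim that $\bar E$ coincides with the trace of $E$. In this step $o(1)$ stands for any quantity whose upper limit is nonpositive as first $\eps\to0$ and then $r\to0$. Let $P_\eps=E_\eps^2/2$, $P=E^2/2$, and let $\varphi\ge0$ be Lipschitz. We choose $v=(1-\zeta_r)\varphi E_\eps$ in \eqref{visc} and integrate in time. By \eqref{coer}, $\z_\eps\cdot\nabla P_\eps\ge|\nabla P_\eps|-C$. The terms which contain $1-\zeta_r$ times a bounded function are $o(1)$, and so are those which contain $\eps\nabla E_\eps$ times a function bounded independently of $\eps$. Dropping the term with $\eps|\nabla E_\eps|^2$, we find
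\begin{align}
\int_Q(1-\zeta_r)\varphi|\nabla P_\eps|&\le\int_\Sigma\varphi\,(b-\gamma E_\eps)E_\eps+\int_Q\varphi E_\eps^2\,\z_\eps\cdot\nabla\zeta_r+o(1)\nonumber\\
&\le\int_\Sigma\varphi\,(b-\gamma E_\eps)(E_\eps-E)+o(1).\label{layer1}
\end{align}
In the second line we used \eqref{flux} with $\psi=\varphi E$, and the weak convergence of $b-\gamma E_\eps$ to $q$.

Next, let $\psi$ be Lipschitz on $\overline Q$, and let $X\in C^1(\overline\Omega;\R^N)$ with $|X|\le1$. The divergence theorem for $(1-\zeta_r)\varphi|P_\eps-\psi|X$ and \eqref{cut} give
\begin{equation}\label{layer2}
\int_\Sigma\varphi|P_\eps-\psi|\,X\cdot n\le\int_Q(1-\zeta_r)\varphi|\nabla P_\eps|+\int_\Sigma\varphi|P-\psi|+o(1).
\end{equation}
We combine \eqref{layer1} with \eqref{layer2}, and then let $\psi\to P$ in $L^1(\Sigma)$ and $X\to n$ in $L^1(\partial\Omega)$. As $P_\eps$ is uniformly bounded, we arrive at
\begin{equation}\label{layer3}
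\limsup_{\eps\to0}\int_\Sigma\varphi\,Y(E_\eps)\le0,\qquad\text{where}\quad Y(y)=\tfrac12|y^2-E^2|-(b-\gamma y)(y-E).
\end{equation}
By density, \eqref{layer3} holds for all nonnegative $\varphi\in L^1(\Sigma)$.

We use two lower bounds for $Y$, both convex in $y$, so that their integrals are weakly lower semicontinuous. Since $0\le\gamma\le1$, for $y\ge0$ we have
$$
Y(y)\ge\tfrac12(y-E)^2-b\,(y-E)\qquad\text{and}\qquad Y(y)\ge(y-E)\Big(\frac{y+E}2-b+\gamma y\Big).
$$
By \eqref{layer3}, both right-hand sides are nonpositive at $y=\bar E$, a.e.\ on $\Sigma$. The first one is positive where $\bar E<E$, because $b\ge0$. The second one is at least $\frac12(\bar E-E)^2$ where $\bar E>E$, by \eqref{qE}. Hence $\bar E=E$, and part $(i)$ of Definition \ref{def-sol} holds.

\smallskip
\emph{(4) Identification of the flux.} We combine Minty's device with Proposition \ref{prod}. Let $s=\sigma w/2$ and $p\in\R^N$. By \eqref{mono}, $(\z_\eps-\g(p))\cdot(\nabla w_\eps-s_\eps p)\ge0$. In the limit,
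\begin{equation}\label{minty}
\xi\ge\g(p)\cdot Dw+s\,(\z-\g(p))\cdot p\qquad\text{as measures on }Q .
\end{equation}
Let $h\in L^1(Q)$ be the density of the absolutely continuous part of $\xi$, and let $\xi^s$ be its singular part. Letting $|p|\to\infty$ in the singular part of \eqref{minty}, we get $\xi^s\ge e\cdot D^sw$ for every unit vector $e$. Thus $\xi^s\ge|D^sw|$. Passing to the limit in \eqref{ent-eps}, with Fatou's lemma for $S_\eps/w_\eps$, we obtain \eqref{ent}. Hence $(E,\z,h)$ is a relaxed solution.

The absolutely continuous part of \eqref{minty} says that, a.e.\ in $Q$,
\begin{equation}\label{minty2}
h-\z\cdot\nabla w\ge-(\z-\g(p))\cdot(\nabla w-sp)\qquad\text{for all }p\in\R^N .
\end{equation}
Where $s>0$, the choice $p=\nabla w/s$ gives $h\ge\z\cdot\nabla w$. Where $s=0$, letting $|p|\to\infty$ gives $h\ge|\nabla w|\ge\z\cdot\nabla w$. On the other hand, Proposition \ref{prod}, applied to two copies of $(E,\z,h)$, yields
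$$
\int_Qw\,(h-\z\cdot\nabla w)\le0 .
$$
It follows that $h=\z\cdot\nabla w$ a.e.\ on $\{w>0\}$.

Where $s>0$, we now take $p=\nabla w/s-\eta e$ in \eqref{minty2}, divide by $\eta$ and let $\eta\to0^+$. As $e$ is arbitrary, $\z=\g(\nabla w/s)$. Where $s=0<w$, we have $\z\cdot\nabla w=h\ge|\nabla w|$, that is, $\z\in G_0(\nabla w)$. Finally, $\nabla w=0$ a.e.\ on $\{w=0\}$, so that $\z\in G_0(\nabla w)$ there too. Since $h\ge\z\cdot\nabla w$, inequality \eqref{ent} remains true with $\z\cdot\nabla w$ in place of $h$. Thus $E$ is an entropy solution.
\end{proof}

\section{The coupled system}\label{S4}

Let $V=L^2(\Omega)$ if $k\equiv0$, and $V=H^1(\Omega)$ otherwise. We endow $V$ with the scalar product $\int_\Omega(k\nabla u\cdot\nabla v+uv)$, and denote by $\mathcal R:V\to V^*$ the corresponding Riesz map. Let
$$
\mathcal W=\{T\in L^2(0,\tau;V):\ \rho\,\partial_tT\in L^2(0,\tau;V^*)\}.
$$
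By the usual regularization in time, $\mathcal W\subset C([0,\tau];L^2(\Omega))$, and
\begin{equation}\label{chain}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho\,\Psi(T)=\langle\rho\,\partial_tT,\Psi'(T)\rangle\qquad\text{if $T\in\mathcal W$ and $\Psi'$ is Lipschitz}.
\end{equation}

\begin{definition}\label{def-sys}
A pair of measurable functions $E:I\times Q\to[0,\infty)$ and $T:Q\to(0,\infty)$ is an \emph{entropy solution} of \eqref{rad}--\eqref{bc} if:
\begin{itemize}
\item[$(i)$] $T\in\mathcal W$, $T(0)=T^0$, and $T$ and $1/T$ are bounded;
\item[$(ii)$] for $\mu$-a.e.\ $\nu$, $E_\nu$ is an entropy solution of \eqref{P} with data
\begin{equation}\label{frozen}
\sigma=\sigma_\nu(x,T),\quad\kappa=\kappa_\nu(x,T),\quad S=\kappa_\nu(x,T)B_\nu(T),\quad b=\gamma E^b_\nu,\quad E^0=E^0_\nu;
\end{equation}
\item[$(iii)$] $\rho\,\partial_tT+\mathcal R\Theta(T)=\Theta(T)+\int_I\kappa_\nu(x,T)(E_\nu-B_\nu(T))\dd\mu$ in $L^2(0,\tau;V^*)$.
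\end{itemize}
\end{definition}

Part $(iii)$ is the weak form of \eqref{mat} and of its boundary condition. We need a classical fact about this equation, which we include for completeness.

\begin{lemma}\label{matter}
Let $\Theta:\R\to\R$ be increasing and bi-Lipschitz. For all $T^0\in L^2(\Omega)$ and $F\in L^2(Q)$ there is a unique $T\in\mathcal W$ such that $\rho\,\partial_tT+\mathcal R\Theta(T)=F$ and $T(0)=T^0$. Two such solutions satisfy
\begin{equation}\label{matter-est}
\|T-\tilde T\|^2_{L^2(Q_t)}\le C\|T^0-\tilde T^0\|^2_{L^2(\Omega)}+C\int_0^t\|F-\tilde F\|^2_{L^2(Q_s)}\dd s\qquad\text{for }t\le\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $j'=\Theta$. Set $\Phi(u)=\int_\Omega\rho\,j(u/\rho)$ for $u\in L^2(\Omega)$, and $\Phi=+\infty$ on the rest of $V^*$. Then $\Phi$ is convex and lower semicontinuous on $V^*$, and $\mathcal Rv\in\partial\Phi(u)$ if and only if $v=\Theta(u/\rho)$. For an initial datum in the domain of $\Phi$ and $F\in L^2(0,\tau;V^*)$, the inclusion $u'+\partial\Phi(u)\ni F$ has a solution in $H^1(0,\tau;V^*)$ (\cite[Th\'eor\`eme 3.6]{Bre}). This gives $T=u/\rho$.

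To prove \eqref{matter-est} we argue as in Oleinik's uniqueness proof for the filtration equation. Let $v=\Theta(T)-\Theta(\tilde T)$. Integrating the equations in time, we have
$$
\rho\,(T-\tilde T)(s)+\mathcal R\int_0^sv=\rho\,(T^0-\tilde T^0)+\int_0^s(F-\tilde F).
$$
We pair this identity with $v(s)$ and integrate over $(0,t)$. The first term is bounded below by $c\|T-\tilde T\|^2_{L^2(Q_t)}$, and the second equals $\frac12\|\int_0^tv\|_V^2$. The Cauchy--Schwarz inequality on the right-hand side yields \eqref{matter-est}.
\end{proof}

Next we estimate the heat that the radiation delivers to the matter. Fix an interval $[T_*,T^*]\subset(0,\infty)$ containing $[T_-,T_+]$, and data satisfying \eqref{data}. Let $L_\nu$ be as in Assumption \ref{A}, and set
$$
M_\nu=B_\nu(T^*),\qquad A=\int_IL_\nu M_\nu\dd\mu .
$$
Given a measurable $\theta:Q\to[T_*,T^*]$, let $E_\nu[\theta]$ be the entropy solution of \eqref{P} with the data \eqref{frozen}, evaluated at $\theta$ instead of $T$. By Theorems \ref{exist} and \ref{stab}, it exists, is unique, and satisfies $0\le E_\nu[\theta]\le M_\nu$.

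The data \eqref{frozen} are measurable functions of $\nu$ with values in $L^1$. By \eqref{stab-est}, on each set $\{M_\nu\le j\}$ the solution depends continuously on them, from $L^1$ to $L^1(Q)$. Hence $E_\nu[\theta]$ can be chosen measurable on $I\times Q$, and we may define
$$
H[\theta]=\int_I\kappa_\nu(x,\theta)\big(E_\nu[\theta]-B_\nu(\theta)\big)\dd\mu,\qquad|H[\theta]|\le A .
$$

\begin{lemma}\label{heat}
Let $\tilde E_\nu[\,\cdot\,]$ and $\tilde H[\,\cdot\,]$ correspond to a second set of data satisfying \eqref{data}, and let $d$ be given by \eqref{def-d}. Then, for all measurable $\theta,\tilde\theta:Q\to[T_*,T^*]$ and all $t\le\tau$,
\begin{multline}\label{heat-est}
\int_I\sup_{s<t}\big\|E_\nu[\theta]^{1/2}(s)-\tilde E_\nu[\tilde\theta]^{1/2}(s)\big\|^2_{L^2(\Omega)}\dd\mu+\big\|H[\theta]-\tilde H[\tilde\theta]\big\|^2_{L^2(Q_t)}\\
\le C\big(d^2+\|\theta-\tilde\theta\|^2_{L^2(Q_t)}\big),
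\end{multline}
where $C$ depends only on $A$ and $\Lambda$.
\end{lemma}

\begin{proof}
We apply \eqref{stab-est} at each frequency. By Assumption \ref{A}, the integrals over $Q_t$ on its right-hand side add up to at most $(2+\Lambda/2)L_\nu M_\nu\|\theta-\tilde\theta\|^2_{L^2(Q_t)}$. Integrating in $\nu$, we obtain the bound for the first term in \eqref{heat-est}. We also obtain the same bound for
\begin{equation}\label{absorb}
\int_I\int_{Q_t}\big(\sqrt{\alpha_\nu}-\sqrt{\tilde\alpha_\nu}\big)^2\dd\mu,
\end{equation}
where $\alpha_\nu=\kappa_\nu(x,\theta)E_\nu[\theta]$ and $\tilde\alpha_\nu=\kappa_\nu(x,\tilde\theta)\tilde E_\nu[\tilde\theta]$. By Assumption \ref{A}, \eqref{absorb} obeys this bound for $\alpha_\nu=\kappa_\nu(x,\theta)B_\nu(\theta)$ and $\tilde\alpha_\nu=\kappa_\nu(x,\tilde\theta)B_\nu(\tilde\theta)$ as well. In both cases $\alpha_\nu,\tilde\alpha_\nu\le L_\nu M_\nu$, so that
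$$
\Big|\int_I(\alpha_\nu-\tilde\alpha_\nu)\dd\mu\Big|^2\le4A\int_I\big(\sqrt{\alpha_\nu}-\sqrt{\tilde\alpha_\nu}\big)^2\dd\mu
$$
by the Cauchy--Schwarz inequality. This bounds the second term in \eqref{heat-est}.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{(1) A truncated problem.} Let $[T_*,T^*]$ be as above, and let $\Pi$ be the projection of $\R$ onto this interval. Outside the interval we replace $\Theta$ by its affine $C^1$ extension. For $\theta\in L^2(Q)$, let $\mathcal T\theta$ be the solution given by Lemma \ref{matter} with initial datum $T^0$ and
$$
F=\Theta(\theta)+H[\Pi\theta].
$$
Define $\tilde{\mathcal T}$ in the same way for the second set of data. By \eqref{matter-est} and \eqref{heat-est},
\begin{equation}\label{contr}
\|\mathcal T\theta-\tilde{\mathcal T}\tilde\theta\|^2_{L^2(Q_t)}\le Cd^2+C\int_0^t\|\theta-\tilde\theta\|^2_{L^2(Q_s)}\dd s\qquad\text{for }t\le\tau .
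\end{equation}
For equal data, \eqref{contr} shows that $\mathcal T^j$ has Lipschitz constant at most $((C\tau)^j/j!)^{1/2}$ in $L^2(Q)$. Therefore $\mathcal T$ has a unique fixed point $T$. By \eqref{chain},
\begin{equation}\label{convex}
\frac{\mathrm d}{\mathrm dt}\int_\Omega\rho\,\Psi(T)\le\int_\Omega\Psi'(T)\,H[\Pi T]\qquad\text{if $\Psi$ is convex and $\Psi'$ is Lipschitz}.
\end{equation}

\smallskip
\emph{(2) Existence.} We choose $T^*=T_+$. Where $T>T_+$ we have $H[\Pi T]\le0$, because $E_\nu[\Pi T]\le B_\nu(T_+)$. Hence \eqref{convex} with $\Psi(T)=(T-T_+)_+^2$ gives $T\le T_+$.

In case $(b)$ we choose $T_*=T_-$. Theorem \ref{exist} gives $E_\nu[\Pi T]\ge B_\nu(T_-)$, so that $H[\Pi T]\ge0$ where $T<T_-$. With $\Psi(T)=(T_--T)_+^2$ we obtain $T\ge T_-$.

In case $(a)$ we choose $T_*=\frac12T_-e^{-K\tau}$. For $p>1$, let $\Psi(T)=T^{-p}$ on $[T_*,\infty)$, with its affine $C^1$ extension to $T<T_*$. Then $0\le-\Psi'(T)\,\Pi T\le p\,\Psi(T)$. Since $H[\Pi T]\ge-K\rho\,\Pi T$, \eqref{convex} and Gronwall's lemma give
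$$
\int_\Omega\rho\,\max\{T(t),T_*\}^{-p}\le\int_\Omega\rho\,\Psi(T(t))\le e^{pKt}\,T_-^{-p}\int_\Omega\rho .
$$
Letting $p\to\infty$, we find $\max\{T,T_*\}\ge T_-e^{-Kt}>T_*$, and so $T\ge T_-e^{-Kt}$.

In both cases $\Pi T=T$. Thus $(E_\nu[T],T)$ is an entropy solution, and it satisfies \eqref{bounds}.

\smallskip
\emph{(3) Uniqueness and stability.} Let $(E_\nu,T)$ and $(\tilde E_\nu,\tilde T)$ be any entropy solutions for the two sets of data. Choose $[T_*,T^*]\supset[T_-,T_+]$ containing the ranges of $T$ and $\tilde T$. By Theorem \ref{stab}, $E_\nu=E_\nu[T]$ and $\tilde E_\nu=\tilde E_\nu[\tilde T]$ for $\mu$-a.e.\ $\nu$. By Lemma \ref{matter}, it follows that $T=\mathcal TT$ and $\tilde T=\tilde{\mathcal T}\tilde T$. Hence \eqref{contr} and Gronwall's lemma give $\|T-\tilde T\|^2_{L^2(Q)}\le Cd^2$, and \eqref{heat-est} then yields \eqref{stab-sys}. For $d=0$ this is uniqueness. In particular both solutions satisfy \eqref{bounds}, so we may take $T_*=T_-e^{-K\tau}$ and $T^*=T_+$. The constant $C$ then has the stated dependence.
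\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{AW} Alme M. L., Wilson J. R. (1973). X-ray emission from a neutron star accreting material. \emph{Astrophys. J.} 186, 1015--1026.

\bibitem{AFP} Ambrosio L., Fusco N., Pallara D. (2000). \emph{Functions of bounded variation and free discontinuity problems.} Oxford University Press.

\bibitem{ACM1} Andreu F., Caselles V., Maz\'on J. M. (2005). A strongly degenerate quasilinear equation: the parabolic case. \emph{Arch. Ration. Mech. Anal.} 176, 415--453.

\bibitem{ACM2} Andreu F., Caselles V., Maz\'on J. M. (2005). The Cauchy problem for a strongly degenerate quasilinear equation. \emph{J. Eur. Math. Soc.} 7, 361--393.

\bibitem{ACM3} Andreu F., Caselles V., Maz\'on J. M. (2010). A Fisher--Kolmogorov equation with finite speed of propagation. \emph{J. Differential Equations} 248, 2528--2561.

\bibitem{ACMM1} Andreu F., Caselles V., Maz\'on J. M., Moll S. (2007). A diffusion equation in transparent media. \emph{J. Evol. Equ.} 7, 113--143.

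\bibitem{ACMM2} Andreu F., Caselles V., Maz\'on J. M., Moll S. (2010). The Dirichlet problem associated to the relativistic heat equation. \emph{Math. Ann.} 347, 135--199.

\bibitem{BGPS} Bardos C., Golse F., Perthame B., Sentis R. (1988). The nonaccretive radiative transfer equations: existence of solutions and Rosseland approximation. \emph{J. Funct. Anal.} 77, 434--460.

\bibitem{BW} Bellomo N., Winkler M. (2017). A degenerate chemotaxis system with flux limitation: maximally extended solutions and absence of gradient blow-up. \emph{Comm. Partial Differential Equations} 42, 436--473.

\bibitem{BDP} Bertsch M., Dal Passo R. (1992). Hyperbolic phenomena in a strongly degenerate parabolic equation. \emph{Arch. Ration. Mech. Anal.} 117, 349--387.

\bibitem{Br} Brenier Y. (2003). Extended Monge--Kantorovich theory. In: \emph{Optimal transportation and applications}, Lecture Notes in Math. 1813, Springer, 91--122.

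\bibitem{Bre} Brezis H. (1973). \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert.} North-Holland.

\bibitem{BO} Brezis H., Oswald L. (1986). Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.} 10, 55--64.

\bibitem{Cal} Calvo J. (2015). Analysis of a class of degenerate parabolic equations with saturation mechanisms. \emph{SIAM J. Math. Anal.} 47, 2917--2951.

\bibitem{survey} Calvo J., Campos J., Caselles V., S\'anchez O., Soler J. (2015). Flux-saturated porous media equations and applications. \emph{EMS Surv. Math. Sci.} 2, 131--218.

\bibitem{Ca} Caselles V. (2011). An existence and uniqueness result for flux limited diffusion equations. \emph{Discrete Contin. Dyn. Syst.} 31, 1151--1195.

\bibitem{DOW} De Lellis C., Otto F., Westdickenberg M. (2004). Minimal entropy conditions for Burgers equation. \emph{Quart. Appl. Math.} 62, 687--700.

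\bibitem{DS} D\'\i az J. I., Sa\'a J. E. (1987). Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 305, 521--524.

\bibitem{EG} Evans L. C., Gariepy R. F. (1992). \emph{Measure theory and fine properties of functions.} CRC Press.

\bibitem{Fi} Fischer J. (2013). Uniqueness of solutions of the Derrida--Lebowitz--Speer--Spohn equation and quantum drift-diffusion models. \emph{Comm. Partial Differential Equations} 38, 2004--2047.

\bibitem{GHM} Ghattassi M., Huo X., Masmoudi N. (2020). On the diffusive limits of radiative heat transfer system I: well prepared initial and boundary conditions. arXiv:2007.13209.

\bibitem{GKSS} Giron I., Krief M., Stone N. C., Steinberg E. (2026). Multigroup radiation diffusion on a moving mesh: implementation in RICH and application to tidal disruption events. arXiv:2601.05120.

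\bibitem{KM} Krief M., McClarren R. G. (2024). Self-similar solutions for the non-equilibrium nonlinear supersonic Marshak wave problem. arXiv:2401.05138.

\bibitem{LP} Levermore C. D., Pomraning G. C. (1981). A flux-limited diffusion theory. \emph{Astrophys. J.} 248, 321--334.

\bibitem{LS} Luise G., Savar\'e G. (2021). Contraction and regularizing properties of heat flows in metric measure spaces. \emph{Discrete Contin. Dyn. Syst. Ser. S} 14, 273--297.

\bibitem{Me} Mercier B. (1987). Application of accretive operators theory to the radiative transfer equations. \emph{SIAM J. Math. Anal.} 18, 393--408.

\bibitem{Mi} Minerbo G. N. (1978). Maximum entropy Eddington factors. \emph{J. Quant. Spectrosc. Radiat. Transfer} 20, 541--545.

\bibitem{MKR} Mousseau V. A., Knoll D. A., Rider W. J. (2000). Physics-based preconditioning and the Newton--Krylov method for non-equilibrium radiation diffusion. \emph{J. Comput. Phys.} 160, 743--765.

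\bibitem{OAH} Olson G. L., Auer L. H., Hall M. L. (2000). Diffusion, $P_1$, and other approximate forms of radiation transport. \emph{J. Quant. Spectrosc. Radiat. Transfer} 64, 619--634.

\bibitem{Pa} Panov E. Yu. (1994). Uniqueness of the solution of the Cauchy problem for a first order quasilinear equation with one admissible strictly convex entropy. \emph{Math. Notes} 55, 517--525.

\bibitem{Ro} Rosenau P. (1992). Tempered diffusion: a transport process with propagating fronts and inertial delay. \emph{Phys. Rev. A} 46, 7371--7374.

\bibitem{Sh} Showalter R. E. (1997). \emph{Monotone operators in Banach space and nonlinear partial differential equations.} American Mathematical Society.

\bibitem{Si} Simon J. (1987). Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura Appl.} 146, 65--96.

\bibitem{TS} Turner N. J., Stone J. M. (2001). A module for radiation hydrodynamic calculations with ZEUS-2D using flux-limited diffusion. \emph{Astrophys. J. Suppl. Ser.} 135, 95--107.

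\bibitem{YHQ} Yang X., Huang W., Qiu J. (2018). Moving mesh finite difference solution of non-equilibrium radiation diffusion equations. arXiv:1802.09521.

\end{thebibliography}
\end{document}
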